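\documentclass[11pt]{article}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WB}{\mathrm{WBF}}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newenvironment{proof}{{\noindent \sc Proof:}}{\hfill $\Qed$\bigskip}

\begin{document}

\begin{center}
{\bf\large ON HAMILTON DECOMPOSITIONS OF DIGRAPHS\\ WITH A CYCLE QUOTIENT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\hrule
\begin{abstract}
A digraph is {\em Hamilton decomposable} if its arc set can be partitioned into directed Hamilton cycles.
Alspach, Bermond and Sotteau conjectured in 1987 that this property is in general inherited by wreath products.
In this article the conjecture is settled whenever the second factor has at least three vertices: the only
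exceptions are the products of a directed cycle of even length with a directed triangle, and the complete
symmetric digraph of order $6$. The 1998 conjecture of Bermond, Darrot, Delmas and P\'erennes, that all but
three wrapped butterfly digraphs are Hamilton decomposable, is also proved.
Both results complete earlier partial solutions, and both are obtained by viewing the digraph over a quotient
cycle. Similar quotients appear in the work of Maru\v si\v c and \v Sparl on half-arc-transitive metacirculants.
\end{abstract}
\hrule\medskip

\section{Introductory and historic remarks}
\label{sec:intro}

All digraphs below are finite and have no loops or multiple arcs, but may have pairs of opposite arcs.
Paths and cycles in digraphs are directed. We write $C_n$, $n \geq 2$, for the directed cycle of length $n$,
and $K_m^*$ and $\overline{K}_m$ for the complete symmetric and the arcless digraph of order $m$.
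A {\em Hamilton decomposition} is a partition of the arc set into one or more Hamilton cycles, and a digraph
which has one is {\em Hamilton decomposable}. For example, $K_m^*$ is Hamilton decomposable
for all $m \geq 2$ other than $4$ and $6$, and for these two values it is not \cite{BF,T}.

Baranyai and Sz\'asz \cite{BS} proved that the wreath (or lexicographic) product of two Hamilton decomposable
undirected graphs is Hamilton decomposable. In their survey \cite{ABS}, presented in 1987, Alspach, Bermond and
Sotteau conjectured that the same is true in general for digraphs. Some exceptions must be allowed, since
$C_2 \wr K_3^* \cong K_6^*$. Ng \cite{Ng} proved the conjecture for the products $G \wr H$ in which $G$ has odd
order and $H$ has order at least $3$. For $G$ of even order, the best result known to us is due to
Lacaze-Masmonteil \cite{LM}. It requires $H$ to have order at least $4$, and it leaves open the case where $G$ is a
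cycle and $H$ has even order and odd outvalency $c$, with $3 \leq c \leq |V(H)|-2$.

A second problem of this kind concerns the wrapped butterfly digraphs $\WB(d,n)$, whose undirected version for
$d=2$ was decomposed by Barth and Raspaud \cite{BR}. Bermond, Darrot, Delmas and P\'erennes \cite{BDDP} found $d-1$
arc-disjoint Hamilton cycles in $\WB(d,n)$, and conjectured that there are $d$ of them, except in three small
cases. They reduced the conjecture to the digraphs $\WB(p,2)$, with $p$ a prime, and checked it by computer for
$p < 12000$.

The setting of both problems resembles that of a paper on a different subject. Maru\v si\v c and \v Sparl \cite{MS}
sort quartic half-arc-transitive metacirculants by the shape of the quotient relative to a semiregular
automorphism. In their Class~I this quotient is a cycle with double edges, and in their Class~II it is a cycle with
loops. For Class~II they list short cycles according to their pattern of inner and outer edges, and reduce the
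existence of each to a congruence. The most important ones are the {\em generic} cycles, whose steps cancel in pairs,
so that they close up whatever the parameters are.

Butterflies and wreath products $C_n \wr H$ have quotients of the same two shapes. For a Hamilton cycle with a given
pattern of inner and outer arcs, the congruence is replaced by a condition on a single permutation, the return
map. For butterflies this condition is again arithmetic. For wreath products we make the steps cancel in pairs.
The return maps are then independent of the Latin square used in the construction, so that all but two of its columns
may be left to Hall's extension theorem.

Section~\ref{sec:examples} introduces the digraphs and states the earlier results that we need, and
Section~\ref{sec:classes} describes return maps. The butterfly conjecture is proved in Section~\ref{sec:ClassI}
(see Theorem~\ref{the:I}). Section~\ref{sec:ClassII} determines all Hamilton decomposable products $G \wr H$ of
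Hamilton decomposable digraphs with $|V(H)| \geq 3$ (see Theorem~\ref{the:II}). The case $|V(H)| = 2$, which we do not
settle, is discussed in Section~\ref{sec:conclusions}.

\section{Definitions and examples}
\label{sec:examples}

Permutations act on the right. A permutation is {\em cyclic on} a set if this set is one of its orbits.
A family $(\lambda_j)$ of permutations of a set $V$ is a {\em Latin family} if for all $x,y \in V$ there is exactly
one $j$ with $x\lambda_j = y$. In other words, the $\lambda_j$ are the rows of a Latin square. The inverses of the
members of a Latin family form a Latin family, and so do their products with a fixed permutation.

Let $n \geq 2$. A digraph with vertex set $\ZZ_n \times V$ is {\em layered}, with {\em layers} $\{i\} \times V$, if
each of its arcs either lies within a layer or leads from some layer $i$ to layer $i+1$. Following \cite{MS}, we call
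arcs of the first kind {\em inner} and arcs of the second kind {\em outer}.

\begin{example}\label{ex:B}\rm
For $d,n \geq 2$ the {\em wrapped butterfly digraph} $\WB(d,n)$ has vertex set $\ZZ_n \times \ZZ_d^n$, the
coordinates in $\ZZ_d^n$ being indexed by $\ZZ_n$. There is an arc $(i,x) \to (i+1,y)$ whenever $x$ and $y$ agree
outside coordinate $i$. This digraph is layered and has outvalency $d$. Its layers are the orbits of the semiregular
group of translations by $\ZZ_d^n$.
\end{example}

\begin{example}\label{ex:W}\rm
The {\em wreath product} $G \wr H$ has vertex set $V(G) \times V(H)$, with an arc $(g,h) \to (g',h')$ whenever
$g \to g'$ in $G$, or $g = g'$ and $h \to h'$ in $H$. The digraph $C_n \wr H$ is layered. Since all possible outer
arcs are present, we may identify each layer with $V(H)$ by a bijection of our choice, independently of the other layers.
If $G$ has order $n$ and decomposes into $k$ Hamilton cycles, then $G \wr H$ is the arc-disjoint union of one spanning copy of
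$C_n \wr H$ and $k-1$ spanning copies of $C_n \wr \overline{K}_m$, where $m = |V(H)|$.
\end{example}

We use the following four results.

\begin{proposition}[\cite{Hall}]\label{pro:Hall}
An $m \times k$ array on $m$ symbols, with no symbol repeated in a row or a column, can be extended to a Latin square
of order $m$ by adding columns.
\end{proposition}

\begin{proposition}[\cite{BDDP}]\label{pro:BDDP}
Suppose that $\WB(p,2)$ is Hamilton decomposable for every prime $p \geq 5$. Then $\WB(d,n)$ is Hamilton decomposable
for all $d,n \geq 2$ with $(d,n) \notin \{(2,2),(2,3),(3,2)\}$.
\end{proposition}

\begin{proposition}[\cite{Ng}]\label{pro:Ng}
If $G$ and $H$ are Hamilton decomposable, $|V(G)|$ is odd and $|V(H)| \geq 3$, then $G \wr H$ is Hamilton decomposable.
\end{proposition}

\begin{proposition}[\cite{LM}]\label{pro:LM}
Let $G$ be a Hamilton decomposable digraph of even order, and let $H$ be a digraph of order $m \geq 4$ which decomposes
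into $c \geq 1$ Hamilton cycles. Then $G \wr H$ is Hamilton decomposable, except possibly when $G$ is a cycle, $m$ is
even, $c$ is odd and $3 \leq c \leq m-2$.
\end{proposition}

\section{The two classes}
\label{sec:classes}

We adapt the names used in \cite{MS} to layered digraphs.

\begin{itemize}
\item {\bf Class I.} There are no inner arcs, and so the quotient relative to the layers is a cycle with multiple arcs.
The digraphs $\WB(d,n)$ are of this kind.
\item {\bf Class II.} Every layer contains inner arcs, and so the quotient also has loops at each vertex. The digraphs
$C_n \wr H$, with $H$ Hamilton decomposable, are of this kind.
\end{itemize}

Let $Z$ be a Hamilton cycle of a layered digraph with layers of size $m$. It enters each layer as often as it leaves
it, and so it has the same number $k \geq 1$ of arcs from layer $i$ to layer $i+1$ for every $i$. Hence it has $m-k$ inner
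arcs in every layer. We call $m-k$ the {\em type} of $Z$.

The next two lemmas describe the Hamilton cycles of types $0$ and $1$. They are elementary, and descriptions of this
kind by permutations also underlie the earlier work \cite{BDDP,LM,Ng}.

\begin{lemma}\label{le:type0}
Let $\pi_i$, $i \in \ZZ_n$, be permutations of $V$. The arcs $(i,x) \to (i+1,x\pi_i)$, where $i \in \ZZ_n$ and $x \in V$,
form a Hamilton cycle if and only if the {\em return map} $\pi_0\pi_1 \cdots \pi_{n-1}$ is cyclic on $V$.
\end{lemma}

\begin{proof}
These arcs form disjoint cycles covering all vertices, and each of the cycles meets layer $0$ in an orbit of the return map.
\end{proof}

\begin{lemma}\label{le:type1}
For each $i \in \ZZ_n$ let $u_i$ and $w_i$ be distinct elements of $V$, let $\tau_i$ be the transposition $(u_i\; w_i)$, and
let $\pi_i$ be a permutation of $V$ with $u_i\pi_i = w_{i+1}$. Let $Z$ consist of the arcs
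$$ (i,u_i) \to (i,w_i) \quad \mbox{and} \quad (i,x) \to (i+1,x\pi_i), \qquad i \in \ZZ_n,\ x \neq u_i. $$
Then the {\em return map} $\pi_0\tau_1\pi_1\tau_2 \cdots \pi_{n-1}\tau_0$ fixes $u_0$, and $Z$ is a Hamilton cycle if and
only if this map is cyclic on $V \setminus \{u_0\}$. Every Hamilton cycle of type $1$ has this form.
\end{lemma}

\begin{proof}
The first claim holds since $u_i\pi_i\tau_{i+1} = u_{i+1}$. Every vertex has invalency and outvalency $1$ in $Z$. The outer
arcs of $Z$ enter layer $i$ at the elements $x \neq w_i$, and a cycle of $Z$ which enters at $x$ leaves at $x\tau_i$. The cycles
of $Z$ therefore correspond to the orbits of the return map on $V \setminus \{u_0\}$.

Finally, if a Hamilton cycle has the single inner arc $(i,u_i) \to (i,w_i)$ in each layer, then its outer arcs define bijections
$V \setminus \{u_i\} \to V \setminus \{w_{i+1}\}$. These extend uniquely to permutations $\pi_i$.
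\end{proof}

\section{Digraphs of Class I}
\label{sec:ClassI}

This section confirms the conjecture made in \cite{BDDP}.

\begin{theorem}\label{the:I}
Let $d,n \geq 2$ and $(d,n) \notin \{(2,2),(2,3),(3,2)\}$. Then the wrapped butterfly digraph $\WB(d,n)$ is Hamilton
decomposable.
\end{theorem}

We need an instance of the classical factor group lemma (see \cite{WG}).

\begin{lemma}\label{le:voltage}
Let $p$ be a prime, let $s \in \ZZ_p$ be nonzero, and let $f : \ZZ_p \to \ZZ_p$ satisfy $\sum_x f(x) \neq 0$. Then the
permutation $(x,y) \mapsto (x+s,\, y+f(x))$ is cyclic on $\ZZ_p^2$.
\end{lemma}

\begin{proof}
Every orbit meets the set $\{0\} \times \ZZ_p$. The $p$-th power of the permutation acts on this set as the translation
by $\sum_x f(x)$, and is therefore cyclic on it.
\end{proof}

The translations by $0,1,\ldots,p-1$ in the first coordinate form a Latin family, but the translation by $0$ cannot play the role
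of $s$. We get around this by exchanging the roles of the two coordinates for two of the $p$ cycles.
\bigskip

\noindent
{\sc Proof of Theorem~\ref{the:I}:}\\
By Proposition~\ref{pro:BDDP} it suffices to decompose $\WB(p,2)$ for a prime $p \geq 5$. For $0 \leq j \leq p-1$ define functions
$a_j, b_j : \ZZ_p \to \ZZ_p$ as in Table~\ref{tab:I}, and let $Z_j$ consist of the arcs
$$ (0,x,y) \to (1,\, x+a_j(y),\, y) \quad \mbox{and} \quad (1,x,y) \to (0,\, x,\, y+b_j(x)), \qquad x,y \in \ZZ_p. $$

\begin{table}[htb]
\begin{center}
\begin{footnotesize}
\begin{tabular}{c|c|c|c|c|c}
$j$ & $a_j(0)$ & $a_j(y)$, $y \neq 0$ & $b_j(0)$ & $b_j(x)$, $x \neq 0$ & Sum \\ \hline
$0$ & $1$ & $0$ & $-2$ & $-2$ & $\sum a_j = 1$ \\
$1$ & $0$ & $1$ & $-1$ & $-1$ & $\sum a_j = -1$ \\
$2,\ldots,p-2$ & $j$ & $j$ & $j-1$ & $j-2$ & $\sum b_j = 1$ \\
$p-1$ & $p-1$ & $p-1$ & $0$ & $p-3$ & $\sum b_j = 3$
\end{tabular}
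\end{footnotesize}
\caption{A Hamilton decomposition of $\WB(p,2)$.}
\label{tab:I}
\end{center}
\end{table}

In each of the four middle columns of the table, every element of $\ZZ_p$ occurs for exactly one $j$. Hence the sets $Z_j$
partition the arc set. The return map of $Z_j$ is
$$ (x,y) \mapsto \big(x+a_j(y),\ y+b_j(x+a_j(y))\big). $$
If $j \geq 2$, then $a_j$ is the nonzero constant $j$, and $\sum_x b_j(x+j)$ equals $1$ or $3$. This is nonzero because $p \geq 5$.
If $j \in \{0,1\}$, then $b_j$ is a nonzero constant and $\sum_y a_j(y) = \pm 1$. Thus Lemma~\ref{le:voltage} applies in both cases,
in the second with the coordinates interchanged. By Lemma~\ref{le:type0} every $Z_j$ is a Hamilton cycle.
\hfill $\Qed$

\section{Digraphs of Class II}
\label{sec:ClassII}

We now turn to wreath products, for which we prove the following.

\begin{theorem}\label{the:II}
Let $G$ and $H$ be Hamilton decomposable digraphs with $|V(H)| \geq 3$. Then $G \wr H$ is Hamilton decomposable if and only if
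neither of the following holds:
\begin{enumerate}
\item[(i)] $G \cong C_n$ for some even $n$, and $H \cong C_3$;
\item[(ii)] $G \cong C_2$ and $H \cong K_3^*$.
\end{enumerate}
\end{theorem}

We begin with a construction which covers the family left open in Proposition~\ref{pro:LM}, and which does not depend on the parity
of $m$ or $c$. Each Hamilton cycle of $H$ is split into a Hamilton path and a single arc, a device also used in \cite{LM}. What is new is
the choice of the outer arcs.

\begin{proposition}\label{pro:main}
Let $n \geq 2$ be even, and let $H$ be a digraph of order $m \geq 2$ whose arc set is the disjoint union of $c$ Hamilton cycles, where
$c = 0$ or $2 \leq c \leq m-2$. Then $C_n \wr H$ is Hamilton decomposable.
\end{proposition}

\begin{proof}
Let $V$ be a set of size $m$. Choose $J \subseteq V$ of size $m-c$, an element $u \in J$, and an element $v \in V \setminus \{u\}$. Let
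$\gamma$ be a permutation of $V$ which fixes $u$ and is cyclic on $V \setminus \{u\}$.

Neither $J$ nor $V \setminus J$ has size $1$, and so $V$ has a permutation $\delta$ without fixed points such that $J\delta = J$. By
Proposition~\ref{pro:Hall} there is a Latin family $(\lambda_j)_{j \in V}$ with
\begin{equation}\label{eq:columns}
u\lambda_j = j \quad \mbox{and} \quad v\lambda_j = j\delta \qquad \mbox{for all } j \in V.
\end{equation}
Put $\mu_j = (u\; v)\lambda_j$ for $j \in J$, and $\mu_j = \lambda_j$ for $j \notin J$. By (\ref{eq:columns}), the rows indexed by $J$
contain the same set of symbols, namely $J$, in column $u$ as in column $v$. Therefore $(\mu_j)_{j \in V}$ is also a Latin family.

For $0 \leq i \leq n-1$ and $j \in V$ define
$$ \pi_{i,j} = \left\{\begin{array}{lll}
\lambda_j & ; & i \mbox{ even}, \\
\lambda_j^{-1} & ; & i \mbox{ odd and } i < n-1, \\
\mu_j^{-1}\gamma & ; & i = n-1.
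\end{array}\right. $$
For each $i$ the family $(\pi_{i,j})_{j \in V}$ is Latin. Consequently the sets
$$ F_j = \{(i,x) \to (i+1,x\pi_{i,j}) \ | \ i \in \ZZ_n,\ x \in V\}, \qquad j \in V, $$
partition the outer arcs.
\medskip

\noindent
{\sc Claim 1:} If $j \in J$, then $F_j$ is a Hamilton cycle.
\smallskip

The first $n-2$ factors of the return map cancel in pairs, which leaves $\lambda_j\mu_j^{-1}\gamma = (u\; v)\gamma$. Since $u$ and $v$ lie
in the two different orbits of $\gamma$, this permutation is cyclic on $V$. The claim follows from Lemma~\ref{le:type0}.
\medskip

We now place the inner arcs. Index the Hamilton cycles of $H$ by the elements of $V \setminus J$, and for $j \notin J$ put
$w_{i+1,j} = u\pi_{i,j}$. We have $u\lambda_j = j \neq u$, so that neither $\lambda_j$ nor $\lambda_j^{-1}$ nor $\lambda_j^{-1}\gamma$ fixes $u$.
Thus, for fixed $i$, the $c$ elements $w_{i,j}$ are different from $u$, and they are distinct since $(\pi_{i-1,j})_{j \in V}$ is Latin.

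A fixed vertex $h$ of $H$ has distinct successors on the $c$ Hamilton cycles. By Example~\ref{ex:W} we may therefore identify the $i$-th copy
of $H$ with $V$ in such a way that $h$ becomes $u$, and its successor on cycle $j$ becomes $w_{i,j}$. Let $H_j$ be the union of the $n$ copies
of cycle $j$.
\medskip

\noindent
{\sc Claim 2:} If $j \notin J$, then $F_j \cup H_j$ is the arc-disjoint union of two Hamilton cycles.
\smallskip

Deleting the arc $u \to w_{i,j}$ from the copy of cycle $j$ in layer $i$ leaves a Hamilton path of this layer from $w_{i,j}$ to $u$. These $n$
paths, together with the arcs $(i,u) \to (i+1,w_{i+1,j})$ of $F_j$, form a Hamilton cycle.

The remaining arcs of $F_j \cup H_j$ form the set $Z$ of Lemma~\ref{le:type1}, with $u_i = u$, $w_i = w_{i,j}$ and $\pi_i = \pi_{i,j}$. Write
$\lambda = \lambda_j$ and $q = u\lambda^{-1}$. Then $\tau_i = (u\;\; u\lambda)$ for odd $i$, $\tau_i = (u\;\; q)$ for even $i \neq 0$, and
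$\tau_0 = (u\;\; q\gamma)$. Since $\lambda\,(u\;\; u\lambda)\,\lambda^{-1} = (u\;\; q)$, we obtain
$$ \pi_i\tau_{i+1}\pi_{i+1}\tau_{i+2} = (u\;\; q)(u\;\; q) = 1 \qquad \mbox{for even } i < n-2. $$
As $\gamma$ fixes $u$, the return map is therefore
$$ \pi_{n-2}\tau_{n-1}\pi_{n-1}\tau_0 = (u\;\; q)\,\gamma\,(u\;\; q\gamma) = \gamma. $$
It is cyclic on $V \setminus \{u\}$, and so $Z$ is a Hamilton cycle.
\medskip

The sets $F_j$, $j \in J$, and $F_j \cup H_j$, $j \notin J$, partition the arcs of $C_n \wr H$. The two claims thus give a decomposition into
$(m-c)+2c$ Hamilton cycles.
\end{proof}

Proposition~\ref{pro:LM} says nothing about second factors of order $3$. The Hamilton decomposable ones are $C_3$ and $K_3^*$, and we treat them
in the next three lemmas. The first two concern the case where $G$ is a cycle. We include their proofs to make the classification complete,
without claiming priority for them. The first is a sign argument in the spirit of Rankin \cite{R}.

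\begin{lemma}\label{le:exception}
If $n$ is even, then $C_n \wr C_3$ is not Hamilton decomposable.
\end{lemma}

\begin{proof}
Suppose that a decomposition exists. It has four cycles, whose types are at most $2$ and add up to $3$. The types are therefore $2,1,0,0$ or
$1,1,1,0$. Let $P$ be a cycle of type $0$, given by permutations $\alpha_i$ as in Lemma~\ref{le:type0}. Its return map is a $3$-cycle, and so
$\prod_i \sgn \alpha_i = 1$. For a cycle of type $1$ the return map in Lemma~\ref{le:type1} is a transposition. As $n$ is even, its permutations
$\pi_i$ satisfy
\begin{equation}\label{eq:sign}
\prod_i \sgn \pi_i = -1.
\end{equation}

The six arcs from layer $i$ to layer $i+1$ which are not on $P$ form an undirected hexagon. Both perfect matchings of this hexagon differ from
$\alpha_i$ by a $3$-cycle, and so have the same sign as $\alpha_i$. A cycle of type $1$ uses two disjoint edges of the hexagon. If they belong to the
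same perfect matching, then $\sgn \pi_i = \sgn \alpha_i$. Otherwise they are opposite edges, $\pi_i$ agrees with $\alpha_i$ at exactly one point, and
$\sgn \pi_i = -\sgn \alpha_i$.
\medskip

\noindent
{\sc Case 1:} The types are $2,1,0,0$.
\smallskip

The second cycle of type $0$ uses a perfect matching of every hexagon. Hence the cycle of type $1$ has $\sgn \pi_i = \sgn \alpha_i$ for all $i$,
contrary to (\ref{eq:sign}).
\medskip

\noindent
{\sc Case 2:} The types are $1,1,1,0$.
\smallskip

The three cycles of type $1$ partition each hexagon into three pairs of edges. A perfect matching of the hexagon has three edges, and so the number of
opposite pairs is odd. For each $i$ the product of the three signs $\sgn \pi_i$ is therefore $-\sgn \alpha_i$. The product of these values over all $i$ is
$(-1)^n = 1$, whereas by (\ref{eq:sign}) it is $(-1)^3$.
\end{proof}

\begin{lemma}\label{le:K3}
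If $n \geq 4$ is even, then $C_n \wr K_3^*$ is Hamilton decomposable.
\end{lemma}

\begin{proof}
Take $V = \ZZ_3$ and number the layers $0,1,\ldots,n$, identifying $(n,x)$ with $(0,x+1)$. The arcs $(i,x) \to (i+1,x)$, $0 \leq i < n$, then form a
Hamilton cycle. We divide the other arcs among two cycles $A_1, A_2$ of type $2$ and two cycles $B_1, B_2$ of type $1$, constructing them step by step.

At every stage each $A_s$ has one of $B_1, B_2$ as its {\em partner}. Whenever $A_s$ enters or leaves a layer at an element $x_s$, its partner does so at the
other two elements. We call $(x_1,x_2)$ the {\em state}. There are three kinds of moves. The first two depend on a sign $e \in \{1,-1\}$, and in describing
them we put $e_1 = e$ and $e_2 = -e$.

\begin{itemize}
\item An {\em inner move} crosses a layer. For $s = 1,2$, the cycle $A_s$ follows the path $x_s \to x_s-e_s \to x_s+e_s$, and its partner receives the arc
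$x_s+e_s \to x_s$. All six arcs of the layer are used. The new state is $(x_1+e,x_2-e)$.
\item An {\em ordinary outer move} leads to the next layer. For $s = 1,2$, the cycle $A_s$ receives the arc $x_s \to x_s+e_s$, and its partner receives the other
two arcs of the form $x \to x+e_s$. The new state is $(x_1+e,x_2-e)$.
\item A {\em special outer move} leads to the next layer from a state $(y,y+1)$. The cycle $A_1$ receives $y \to y+1$, and its partner receives $y+1 \to y$ and
$y+2 \to y+1$. The cycle $A_2$ receives $y+1 \to y+2$, and its partner receives $y \to y+2$ and $y+2 \to y$. The new state is $(y+1,y+2)$, and $A_1$ and $A_2$
exchange partners.
\end{itemize}

\noindent
Each outer move uses precisely the six arcs $(i,x) \to (i+1,x')$ with $x \neq x'$.

We start by leaving layer $0$ in state $(0,1)$ and make $2n$ moves, alternately outer and inner. Moves $1$ and $5$ are special. Moves $2,3,4,6,7,8$ have sign $1$,
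and the remaining $2n-8$ moves have alternating signs. Three consecutive moves of sign $1$ do not change the state, and neither do two of opposite signs. So the
state is $(1,2)$ after moves $1$ and $4$, and it is $(2,0)$ after moves $5$ and $2n$. The state $(2,0)$ in layer $n$ is the state $(0,1)$ in layer $0$, and the
partners have been exchanged twice. The construction therefore closes up, and $A_1$ and $A_2$ are Hamilton cycles.

Each of $B_1$ and $B_2$ has the form described in Lemma~\ref{le:type1}. Its permutations $\pi_i$ are translations, except at the special move which it begins as the
partner of $A_2$, where $\pi_i = (y\;\; y+2)$. For each of $B_1$ and $B_2$ there is exactly one such move. Since $n$ is even, the return map is an odd permutation of
$\ZZ_3$. It fixes $u_0$ and hence interchanges the other two elements. Thus $B_1$ and $B_2$ are Hamilton cycles as well.
\end{proof}

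The obstruction of Lemma~\ref{le:exception} disappears as soon as $G$ has a second Hamilton cycle. To show this we use cycles which run once along each of two
Hamilton cycles of $G$.

\begin{lemma}\label{le:two}
If $G$ is the arc-disjoint union of two Hamilton cycles, then $G \wr C_3$ is Hamilton decomposable.
\end{lemma}

\begin{proof}
Let $C_3$ have the arcs $x \to x+1$, $x \in \ZZ_3$. Denote the two Hamilton cycles of $G$ by $C'$ and $C''$, and the successors of a vertex $g$ on them by $g'$ and $g''$.
Fix $z \in V(G)$. For $j \in \ZZ_3$ let $Z_j$ consist of the arcs
$$ \begin{array}{llll}
(g,j) \to (g,j+1) & & ; & g \in V(G), \\
(g,j+1) \to (g',j), & (g,j+2) \to (g'',j+2) & ; & g \neq z, \\
(z,j+2) \to (z',j), & (z,j+1) \to (z'',j+2). & &
\end{array} $$
Starting at $(z,j)$, the set $Z_j$ leads to $(z,j+1)$, and then along $C''$ through all vertices $(g,j+2)$ until it reaches $(z,j+2)$. From there it leads along $C'$ through
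all vertices $(g,j)$ and $(g,j+1)$ with $g \neq z$, and back to $(z,j)$. So $Z_j$ is a Hamilton cycle.

The cycles $Z_0, Z_1, Z_2$ are arc-disjoint and contain all arcs within the copies of $C_3$. Over each arc $g \to g'$ of $C'$ they use precisely the three arcs
$(g,x) \to (g',x+s_g)$, for some $s_g \in \ZZ_3$. Choose signs $\varepsilon_g \in \{1,-1\}$, and split the remaining arcs over $C'$ into the two sets given by the translations
$x \mapsto x+s_g+\varepsilon_g$ and $x \mapsto x+s_g-\varepsilon_g$. Their return maps are the translations by $S+E$ and $S-E$, where $S = \sum_g s_g$ and
$E = \sum_g \varepsilon_g$. A sum of at least two signs can take any value in $\ZZ_3$, and so we may arrange that $E \notin \{S,-S\}$. Both sets are then Hamilton cycles by
Lemma~\ref{le:type0}. The same argument applies to the remaining arcs over $C''$.
\end{proof}

\noindent
{\sc Proof of Theorem~\ref{the:II}:}\\
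In case (i) the product is not Hamilton decomposable by Lemma~\ref{le:exception}. In case (ii) it is isomorphic to $K_6^*$, which is not Hamilton decomposable \cite{BF}.

Suppose that neither (i) nor (ii) holds. Let $G$ have order $n$, and let $H$ have order $m$ and outvalency $c$. By Proposition~\ref{pro:Ng} we may assume that $n$ is even.
If $m \geq 4$, then Proposition~\ref{pro:LM} leaves only cases with $G \cong C_n$ and $3 \leq c \leq m-2$, and these are covered by Proposition~\ref{pro:main}.

Let now $m = 3$. By Proposition~\ref{pro:main} with $c = 0$, the arcs over any Hamilton cycle of $G$ can be decomposed into Hamilton cycles of $G \wr H$. It therefore suffices
to decompose $G_0 \wr H$, where $G_0$ is the union of some of the cycles in a Hamilton decomposition of $G$. If $H \cong K_3^*$, then $n \geq 4$, because $C_2$ is the only Hamilton
decomposable digraph of order $2$. We take one cycle for $G_0$ and apply Lemma~\ref{le:K3}. If $H \cong C_3$, then $G$ is not a cycle. We take two cycles for $G_0$ and apply
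Lemma~\ref{le:two}.
\hfill $\Qed$

\section{Conclusions}
\label{sec:conclusions}

After Theorem~\ref{the:II}, the only second factor for which the question of Alspach, Bermond and Sotteau is undecided is $H = C_2$. We have not been able to settle this case.
It behaves differently from the others, since the exceptions are no longer confined to first factors which are cycles: both $C_2 \wr C_2 \cong K_4^*$ and
$K_3^* \wr C_2 \cong K_6^*$ fail to be Hamilton decomposable.

Let us also point out that the proof of Proposition~\ref{pro:main} never uses the fact that the layers induce isomorphic digraphs. Its conclusion remains valid when the $n$ layers
carry different digraphs, provided that each of them has order $m$ and decomposes into $c$ Hamilton cycles.

\end{document}
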